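# Static Correlations Force Infinite Dynamical Exponents in the Random Quantum Ising Ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random transverse-field Ising ferromagnet with box disorder in dimension $d\ge2$, using correlation inequalities. We prove that if the critical cluster moment grows as any positive power of the size, then the Griffiths-McCoy exponent $z'$ diverges at the transition, the dynamical exponent $z$ is infinite, and typical correlations decay faster than every power. If the power exceeds $d/2$, the gap and the typical correlation are at most stretched exponentials, and $z'$ diverges at least as a power. We do not prove this static hypothesis, but we show that it follows from either activated or conventional scaling. Consequently a conventional critical point, with finite $z$ and magnetization dimension $x<d$, is impossible for this model.

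---

Whether quenched disorder makes the dynamical exponent of a quantum phase transition infinite is hard to decide numerically. Over the accessible sizes, a large power and a stretched exponential look much alike. Equal-time quantities are easier to measure, so it is useful to know whether they decide the question.

The standard test case is the random transverse-field Ising ferromagnet,
$$
\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}\sigma^z_i\sigma^z_j-\sum_i h_i\sigma^x_i .\tag{1}
$$
For the chain, Fisher [1] found that the critical gap obeys the *activated* law $\ln(1/\Delta)\sim L^\psi$, with $\psi=1/2$. The average correlation falls as $r^{-\tilde\eta}$, while the typical one is a stretched exponential. In the paramagnet, rare regions give singularities governed by an exponent $z'$, which diverges at the transition.

Pich, Young, Rieger and Kawashima [2] gave Monte Carlo evidence for the same behavior in $d=2$, with $\tilde\eta\simeq1.95$ and $\psi\simeq0.42$. Numerical strong-disorder renormalization supports this picture [3,4]. It gives $\psi=0.48(2)$ and a magnetization dimension $x=0.982(15)$, so that cluster moments grow as $L^{d-x}\simeq L^{1.02}$. That method is controlled only if the disorder does flow to infinity. Later simulations of Eq. (1) have refined the exponents [5,6], but Choi and Baek [5] could fit their data with either $\psi=0.50(3)$ or a finite $z=3.3(3)$, at $x=0.93(11)$. A cavity calculation also predicts finite $z$ [7]. We know of no published proof that decides between these alternatives.

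Here we prove that the conventional alternative is inconsistent. We also prove, in every $d\ge2$, that the divergence of $z$ and $z'$ follows from a single equal-time property. This property remains a hypothesis, so we do not have an unconditional proof that $z=\infty$.

We use the box distribution of Ref. [2]. All variables are independent, with $J_{ij}$ uniform on $(0,1)$ and $h_i$ uniform on $(0,h)$. We write $P_h$ for this law, $P$ for its value at the critical field $h_c$, and $[\cdots]_{\rm av}$ for disorder averages. Finite regions $\Lambda\subset\mathbb Z^d$ have free boundaries, and $B_L=\{-L,\dots,L\}^d$. In the ground state of $\Lambda$, let
$$
G_{ij}(\tau)=\langle\sigma^z_i e^{-|\tau|(\mathcal H-E_0)}\sigma^z_j\rangle,\qquad C_{ij}=G_{ij}(0),\qquad \chi_{ij}=\int_{-\infty}^\infty G_{ij}(\tau)\,d\tau .
$$
A superscript indicates the region when needed. Let $\Delta_L$ be the gap of $B_L$, and let $\chi_{\rm local}=\lim_L\chi_{00}^{B_L}$. Define
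$$
\frac d{z'(h)}=\limsup_{T\to\infty}\frac{-\ln P_h(\chi_{\rm local}>T)}{\ln T},\qquad 
\ln C_{\rm typ}(L)=\frac1{|B_L|^2}\sum_{i,j\in B_L}[\ln C^{B_L}_{ij}]_{\rm av}.
$$

Our measure of the cluster moment is $\lambda_L$, the largest eigenvalue of the matrix $C^{B_L}$. For independent rigid clusters, it is the number of spins in the largest one. Its fractal dimension $d_f$ is the supremum of those $y$ for which, with some constant $K$,
$$
P(\lambda_L\ge L^y)\ge L^{-K}\quad\text{for all large }L.\tag{2}
$$
Large moments therefore need only occur in a polynomially small fraction of samples.

**Theorem 1.** *Let $d\ge2$, and suppose that $d_f>0$ at $h_c$. Put $\delta=\ln(h/h_c)$. There is an $\alpha>0$ such that:*

*(a) $z'(h)\ge[\ln(1/\delta)]^\alpha$ for all small $\delta>0$;*

*(b) at $h_c$, $\Delta_L\le\exp[-(\ln L)^{1+\alpha}]$ with probability tending to one;*

*(c) at $h_c$, $C_{\rm typ}(L)\le\exp[-(\ln L)^{1+\alpha}]$ for all large $L$.*

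*If $d_f>d/2$, the bounds improve to $\delta^{-\alpha}$ in (a) and to $\exp(-L^\alpha)$ in (b) and (c).*

Parts (a) and (b) use no further property of $h_c$. Part (c) uses only that the system is paramagnetic for $h>h_c$, in the sense that $\chi_{\rm local}<\infty$ almost surely.

The second theorem shows how weak the hypothesis is. Let $m_j$ be the magnetization at $j\in B_L$ when the central spin is pinned, that is, when $h_0=0$ and $\sigma^z_0=1$. At a conventional critical point, $[m_j]_{\rm av}\sim|j|^{-x}$.

**Theorem 2.** *At any value of $h$, each of the following conditions, assumed for all large $L$, implies $d_f>0$.*

*(i) Slowly decaying average correlations: $|B_L|^{-2}\sum_{ij}[C^{B_L}_{ij}]_{\rm av}\ge L^{-\tilde\eta}$ with $\tilde\eta<d$. Then $d_f\ge d-\tilde\eta$.*

*(ii) Activated scaling: $P_h(\Delta_L\le e^{-L^\psi})\ge L^{-K}$ for some $\psi>0$ and $K$. Then $d_f\ge\psi$.*

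*(iii) Conventional scaling: $P_h(\Delta_L\ge L^{-z})\ge\epsilon$ for some $z<\infty$ and $\epsilon>0$, and $\sum_j[m_j]_{\rm av}\ge L^{d-x}$ with $x<d$.*

*Since (iii) then contradicts Theorem 1(b), condition (iii) holds at no value of $h$.*

The idea behind Theorem 1 is that a rare slow region, attached to a critical cluster, multiplies the cluster's susceptibility. A large cluster offers many places for attachment. It can therefore carry several slow regions at a reduced cost in probability. The composite is a more efficient slow region, and the construction can be repeated.

We begin with the Trotter mapping. It represents Eq. (1) at inverse temperature $\beta$ by a classical ferromagnet with time step $\varepsilon$. The spatial couplings are $\varepsilon J_{ij}$, and the temporal couplings $\tilde J_i$ satisfy $e^{-2\tilde J_i}=\tanh\varepsilon h_i$. The Griffiths inequalities [8] show that $G$, $C$ and $\chi$ are nonnegative, increase with $\Lambda$ and the $J_{ij}$, and decrease with the $h_i$. They also give the first three of the bounds
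$$
C_{il}\ge C_{ij}C_{jl},\qquad \chi_{il}\ge C_{ij}\chi_{jl},\qquad 1/h_0\le\chi_{00}\le2/\Delta .\tag{3}
$$
The last follows from the spectral representation. We need one further inequality, which adapts the Lebowitz-Pfister argument for the surface tension [9,10].

**Lemma 1.** *In any finite region,*
$$
-h_i\frac{\partial\chi_{jl}}{\partial h_i}\ge C_{ji}\chi_{il}.\tag{4}
$$
*With the central spin pinned, $-h_i\,\partial m_i/\partial h_i\ge m_i(1-m_i^2)$.*

*Proof.* Any four spins of a zero-field classical ferromagnet satisfy [9]
$$
\langle S_1S_2;S_3S_4\rangle\ge\big|\langle S_1S_3\rangle\langle S_2S_4\rangle-\langle S_1S_4\rangle\langle S_2S_3\rangle\big|,\tag{5}
$$
where the semicolon denotes covariance. To see this, take an independent copy $S'$ and expand
$$
\big\langle(S_1S_2-S_1'S_2')(S_3S_4-S_3'S_4')(1\pm S_1S_3S_1'S_3')\big\rangle .
$$
This is nonnegative by the first Griffiths inequality, applied at fixed values of all the products $S_aS'_a$.

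In the Trotter model $-h_i\,\partial\tilde J_i/\partial h_i=\kappa$, where $\kappa=\varepsilon h_i/\sinh2\varepsilon h_i\to1/2$. By time translation invariance,
$$
-h_i\frac{\partial\chi_{jl}}{\partial h_i}=\kappa\varepsilon\sum_{\tau,\tau'}\langle S_j(\tau)S_l(\tau');S_i(0)S_i(\varepsilon)\rangle .
$$
Apply Eq. (5) and move the sum over $\tau'$ inside the absolute value. The right side is at least
$$
\kappa\chi_{il}\sum_\tau|G_{ji}(\tau)-G_{ji}(\tau-\varepsilon)|\ \ge\ 2\kappa\chi_{il}\,[G_{ji}(0)-G_{ji}(\beta/2)].
$$
Integrate over an interval of $h_i$, and let $\varepsilon\to0$ and then $\beta\to\infty$, so that $G_{ji}(\beta/2)\to0$. Ground-state quantities are smooth in $h_i>0$, so Eq. (4) follows.

For the second claim, the line at the origin is a single classical spin. Take it as $S_2$, take $S_1=S_i(0)$, and sum Eq. (5) over the temporal bonds of line $i$. This gives the lower bound $2\kappa m_i[1-G_{ii}(\beta/2)]$, and now $G_{ii}(\beta/2)\to m_i^2$. ∎

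Write $C_U$ for the restriction of $C$ to a set of sites $U$. Let $f\ge0$ be an eigenvector for its largest eigenvalue $\|C_U\|$. Lowering fields only increases the entries of $C$, so Eq. (4) integrates to the rule
$$
\text{if }h_i\to e^{-s}h_i\text{ for all }i\in U,\text{ then }\sum_jf_j\chi_{jl}\text{ grows by a factor of at least }e^{s\|C_U\|}.\tag{6}
$$

Next we formalize the notion of a slow region. Call one sample *stronger* than another if none of its bonds is smaller and none of its fields is larger. An event is *increasing* if it is preserved by passing to a stronger sample.

An *amplifier* of radius $r$, gain $X$ and cost $c$ is a possibly random rule that reads the sample $\omega$ in $B_r$ and replaces it there by a stronger sample $\tilde\omega$. It must have two properties.

1. Almost surely, $\chi^\Lambda_{0l}(\tilde\omega)\ge e^X\chi^\Lambda_{0l}(\omega)$ for every finite $\Lambda\supset B_r$, every $l\in\Lambda$, and every choice of the remaining bonds and fields.
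2. When $\omega$ has law $P$, the law of $\tilde\omega$ has a density $q$ relative to $P$, and $\|q\|_p\le e^c$.

Here $p\ge2$ will be fixed below. We write $q_j$ for the density of the amplifier translated to $j$. By the Cauchy-Schwarz inequality,
$$
P(E)\ge P(\tilde\omega\in E)^2/\|q\|_2^2\tag{7}
$$
for any event $E$, where the probability on the right includes the randomness of the rule.

The simplest amplifier is $h_0\to e^{-c}h_0$. It has radius $0$ and cost $c$, and by Eq. (6) its gain is $c$. Our central result is that the gain can far exceed the cost.

**Proposition.** *If $d_f>0$, then for every large $c$ there is an amplifier of radius at most $e^c$, cost $c$, and gain $g(c)=c^{1+\alpha}$, for some $\alpha>0$. If $d_f>d/2$, one can take $g(c)=e^{\alpha c}$.*

We first attach the large cluster to the origin.

**Lemma 2.** *Let $0<b<d_f$. There is a $K$ such that, for all large $L$, the following increasing event $A_L$ has probability at least $L^{-K}$: the set $U=\{i:C^{B_L}_{0i}\ge L^{-K}\}$ satisfies $\|C^{B_L}_U\|\ge L^b$.*

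*Proof.* Choose $y>b$ satisfying Eq. (2). Work in $B_\ell$, with $\ell=\lfloor L/2\rfloor$ and $n=|B_\ell|$. Obtain $D$ from $C$ by setting all entries below $1/n$ to zero. Then $\|D\|\ge\lambda_\ell-1$. Taking a trace shows that, for any integer $m\ge1$, some site $j$ has
$$
(D^{2m})_{jj}\ge(\lambda_\ell-1)^{2m}/n .
$$
By Eq. (3), every closed walk contributing to this entry stays in $U_j=\{i:C_{ji}\ge n^{-m}\}$. Hence $\|C_{U_j}\|\ge(\lambda_\ell-1)n^{-1/2m}$.

Fix $m$ with $d/2m<y-b$. The last bound then exceeds $L^b$ whenever $\lambda_\ell\ge\ell^y$ and $L$ is large. At the cost of a factor $n$ in probability, we may fix $j$ in advance. Translate $j$ to the origin and enlarge the box to $B_L$. ∎

*Proof of the Proposition.* Fix $b$ and $K$ as in Lemma 2, and note that $b<d$. Fix
$$
p\ge24d/b,\qquad \text{an integer }k\ge40(K+d)/b,\qquad\gamma=b/20d .
$$
Call an amplifier *admissible* if $c_0\le c\le X$ and
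$$
(2r+1)^d\le L^{b/4},\qquad\text{where }L=\lfloor e^{c/4d}\rfloor .\tag{8}
$$
Here $c_0$ is a large constant. From any admissible amplifier we shall build another, with
$$
\frac{c'}{X'}=(1-\gamma)\frac cX,\qquad \frac{kc}4\le c'\le kc .\tag{9}
$$

*Step 1: a large cluster contains many tours.* For a sequence $\mathbf j=(j_1,\dots,j_k)$ of distinct sites of $B_L$, define
$$
w(\mathbf j)=C_{0j_1}C_{j_1j_2}\cdots C_{j_{k-1}j_k}C_{j_k0},
$$
with correlations computed in $B_L$. Split $B_L$ into its $(2r+1)^d$ residue classes modulo $2r+1$. The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. On $A_L$, some class $V$ therefore has
$$
\mu:=\|D\|\ge L^{3b/4},\qquad\text{where now }D=C_{U\cap V}.
$$

Let $f\ge0$ be a unit eigenvector of $D$ for $\mu$. The sum of $f_{j_1}D_{j_1j_2}\cdots D_{j_{k-1}j_k}f_{j_k}$ over all sequences is $\mu^{k-1}$. For given $a$ and $s\ge1$, the terms with $j_a=j_{a+s}$ contribute
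$$
\mu^{k-1-s}\sum_jf_j^2(D^s)_{jj}\le\mu^{k-2},
$$
because $D^s\le\mu^{s-1}D$ as matrices and $D_{jj}=1$. Sequences of distinct sites thus carry at least half of the sum. Using $f_j\le1$ and the definition of $U$, we obtain
$$
\sum_{\mathbf j\subset V}w(\mathbf j)\ge\tfrac12L^{-2K}L^{3b(k-1)/4}\ge2L^{5bk/8}.
$$

There are at most $L^{2dk}$ sequences, so those with $w<L^{-2dk}$ contribute at most $1$. Sort the others by the integer $t\in\{1,\dots,\lceil2dk\ln L\rceil\}$ for which $e^{-t}\le w\le e^{1-t}$. For some $t$, the class $V$ must then contain at least
$$
N=e^tL^{bk/2}\quad\text{sequences with }w(\mathbf j)\ge e^{-t}.\tag{10}
$$
There are at most $L^d$ pairs $(V,t)$. We can therefore fix one pair for which the increasing event $A$ described by Eq. (10) has $P(A)\ge L^{-K-d}$.

*Step 2: the new amplifier.* By the Harris inequality and Strassen's coupling theorem [11], there is a random rule that replaces $\omega$ in $B_L$ by a stronger sample $\omega^1$ with law $P(\,\cdot\mid A)$. Apply this rule. Then choose $\mathbf j$ uniformly among the sequences in $V$ that have $w\ge e^{-t}$ in $\omega^1$. Finally, apply the old amplifier independently at $j_1,\dots,j_k$, in that order. Its $k$ boxes are disjoint, since the sites lie in one residue class.

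Use Eq. (3) to move the first index of $\chi$ from $0$ to $j_1$, and amplify there. Move it to $j_2$, amplify again, and continue until it returns to $0$. Correlations only increase during this process. The new rule therefore has gain
$$
X'=kX-t
$$
and radius $r'=L+r\le2L$.

*Step 3: its cost.* On the event that a given $\mathbf j$ is chosen, the law of $\omega^1$ is bounded by $P/(NP(A))$. The output density consequently obeys
$$
q'\le\frac1{NP(A)}\sum_{\mathbf j\subset V}q_{j_1}\cdots q_{j_k},\tag{11}
$$
where the sum runs over all sequences of distinct sites.

The $q_j$ with $j\in V$ are independent and nonnegative, with mean $1$. Rosenthal's inequality [12] gives, for $W\subset V$,
$$
\Big\|\sum_{j\in W}q_j\Big\|_p\le R_p\max\big(|W|,\,|W|^{1/p}e^c\big)\le R_pL^{2d/p}e^c .
$$
Here $R_p$ depends only on $p$, and we used $|W|\le L^{2d}\le e^c$.

Color the sites of $V$ independently and uniformly with $k$ colors, and let $W_a$ be the set with color $a$. The sum in Eq. (11) is $k^k$ times the average over colorings of $\prod_a\sum_{j\in W_a}q_j$. For a fixed coloring, the $k$ factors are independent. Hence
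$$
\begin{aligned}
\ln\|q'\|_p&\le(K+d)\ln L-t-\tfrac{bk}2\ln L+k\Big[c+\tfrac{2d}p\ln L+\ln(kR_p)\Big]\\
&\le kc-t-\tfrac{bk}4\ln L\\
&\le(1-\gamma)kc-t .
\end{aligned}
$$
The last step uses $\ln L\ge c/5d$. Because $c\le X$, the last expression is at most $c':=(1-\gamma)(c/X)X'$.

Since $t\le kc/2+1$, we have $kX/3\le X'\le kX$, and Eq. (9) follows. The next length $L'=\lfloor e^{c'/4d}\rfloor$ satisfies $\ln L'\ge c'/5d\ge(k/5)\ln L$. Thus $L'^{\,b/4}\ge L^{2d}\ge(2r'+1)^d$, and the new amplifier is admissible.

*Step 4: iteration.* Start from $h_0\to e^{-c_0}h_0$. After $m$ steps,
$$
X_m/c_m=(1-\gamma)^{-m},\qquad c_m\le k^mc_0 .
$$
Therefore $X_m\ge c_m(c_m/c_0)^{\alpha_0}$, with $\alpha_0=-\ln(1-\gamma)/\ln k$. The $c_m$ tend to infinity, and successive ratios are at most $k$. Given a large $c$, take the largest $c_m\le c$. This proves the first claim for any $\alpha<\alpha_0$.

*Step 5: the case $d_f>d/2$.* Here a single step suffices. It is a rigorous counterpart of the rare-region argument of Vojta and Hoyos [13]. Take $d/2<b<d_f$, $p=2$ and $\zeta=L^{-d/2}$. First strengthen $\omega$ to a sample with law $P(\,\cdot\mid A_L)$. Then select each site of $B_L$ independently with probability $\zeta$, forming a set $W$.

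If $f$ is a top unit eigenvector of $C_U$, then $C_U\ge\|C_U\|ff^{\mathsf T}$ as matrices. Hence
$$
\|C_{U\cap W}\|\ge L^b\sum_{i\in U\cap W}f_i^2 .
$$
The sum lies in $[0,1]$ and has mean $\zeta$. So $\|C_{U\cap W}\|\ge\zeta L^b/2$ with probability at least $\zeta/2$. Condition $W$ on this event, and halve all fields in $W$.

Apply Eq. (6) to $U\cap W$, with the eigenvector normalized to have sum $1$. By Eq. (3), moving from the origin to $U$ and back loses at most a factor $L^{2K}$. The gain is therefore at least
$$
\tfrac{\ln2}2L^{b-d/2}-2K\ln L .
$$
The output density is at most $(2L^K/\zeta)\prod_i(1\pm\zeta)$, with the plus sign where $h_i<h_c/2$. The product has squared $2$-norm $(1+\zeta^2)^{|B_L|}\le e^{3^d}$. Choosing $L=\lfloor e^{c/(K+d+1)}\rfloor$ proves the second claim. ∎

We now turn to the Griffiths-McCoy region. In this proof and the next two, $g=g(c)$ denotes either gain in the Proposition. Constant factors are absorbed at the end by decreasing $\alpha$.

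*Proof of Theorem 1(a).* Put $R=\lfloor\delta^{-1/d}/3\rfloor$, so that $|B_R|\delta\le1$. Take an amplifier of cost $c=(b/2d)\ln R$. On $A_R$ we have $|U|\ge R^b>|B_{2r}|$, so $U$ has a site outside $B_{2r}$. There is thus a fixed $v\in B_R\setminus B_{2r}$ with
$$
P(C^{B_R}_{0v}\ge R^{-K})\ge R^{-K-2d}.
$$
By the Harris inequality, the translates of this event by $0,v,\dots,(N-1)v$ occur together with probability at least $R^{-(K+2d)N}$, for any $N$.

Apply amplifiers at $v,2v,\dots,Nv$. Their boxes are disjoint, so the output density has $2$-norm at most $e^{Nc}$. Let $\Lambda=\bigcup_{a=0}^N(B_R+av)$. On the event just described, a tour from $0$ to $Nv$ and back gives
$$
\chi^\Lambda_{00}(\tilde\omega)\ge T_N:=h_c^{-1}e^{N(g-2K\ln R)}.
$$
For events in $\Lambda$ we have $P_h\ge(h_c/h)^{|\Lambda|}P\ge e^{-N-1}P$. Together with Eq. (7), this gives
$$
P_h(\chi_{\rm local}\ge T_N)\ge e^{-N-1}R^{-2(K+2d)N}e^{-2Nc}.
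$$
Letting $N\to\infty$, we obtain
$$
\frac d{z'(h)}\le\frac{1+2(K+2d)\ln R+2c}{g-2K\ln R}\le\text{const}\cdot\frac c{g(c)} .
$$
Since $c$ is asymptotically proportional to $\ln(1/\delta)$, this is the claim. ∎

Next we consider the gap at the critical point.

*Proof of Theorem 1(b).* Take $c=\frac14\ln L$, so that $r\le L^{1/4}$. Equations (3) and (7) give
$$
P(\chi_{00}^{B_r}\ge e^g/h_c)\ge L^{-1/2}.
$$
The box $B_L$ contains at least $L^{3/4}/2$ disjoint translates of $B_r$. With probability at least $1-\exp(-L^{1/4}/2)$, this event occurs in one of them. Monotonicity and Eq. (3) then give $\Delta_L\le2h_ce^{-g}$. ∎

Typical correlations must now be small as well. Otherwise they would link the slow regions together, even slightly above $h_c$.

*Proof of Theorem 1(c).* Take $c=\frac18\ln L$. Suppose that $\ln C_{\rm typ}(L)\ge-\epsilon g$ for arbitrarily large $L$, where $\epsilon$ is a small constant depending only on $d$.

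Tile $\mathbb Z^d$ with cells of side $\lfloor L/2\rfloor$. To each pair of adjacent cells assign, in a periodic way, a translate of $B_L$ containing both. Draw $\omega$ from $P$. In each cell $Q$, independently choose a uniform site $j_Q$ among the $n\ge(L/3)^d$ sites with $B_r+j_Q\subset Q$. Apply an amplifier at every $j_Q$, and call the result $\tilde\omega$.

In one cell, $\tilde\omega$ has density $n^{-1}\sum_jq_j$. Its variance is at most $(4r+1)^de^{2c}/n$, which tends to zero. Choose $h>h_c$ with $\delta L^d\le1/L$. The laws of $\tilde\omega$ and of a sample $\omega'$ from $P_h$ then differ by $o(1)$ in total variation on each cell. Couple them independently, cell by cell, so that they agree in each cell with probability $1-o(1)$. Use the same bonds between cells.

Call $Q$ *good* if, for each neighbor $Q'$:

- $\omega'=\tilde\omega$ throughout the box assigned to $Q,Q'$;
- in that box, $C_{j_Qj_{Q'}}(\omega)\ge e^{-g/3}$.

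By Markov's inequality, a cell fails to be good with probability at most $6d\cdot81^d\epsilon+o(1)$. The range of dependence, measured in cells, is bounded independently of $L$. For small $\epsilon$ and large $L$, the Peierls argument therefore gives an infinite self-avoiding path of good cells.

Let $j$ be the chosen site in its first cell. A tour through $N$ cells of the path and back shows that
$$
\chi_{jj}(\omega')\ge h_c^{-1}e^{Ng-2Ng/3}
$$
for every $N$. By translation invariance, $P_h(\chi_{\rm local}=\infty)>0$ at some $h>h_c$. This is a contradiction, so $\ln C_{\rm typ}(L)<-\epsilon g$ for all large $L$. ∎

It remains to relate $d_f$ to the usual scaling forms. For activated scaling we need a bound in the opposite direction, stating that a small gap requires a large moment. We use the spectral independence method [14,15] and the inequality of Ding, Song and Sun [16]. Manai and Warzel have also applied the latter to transverse-field models [17].

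**Lemma 3.** *Consider a region of $n$ sites with smallest field $h_{\min}$. Put $\lambda=\|C\|$ and $\rho=1+4d/h_{\min}$. Then*
$$
\Delta\ge(2h_{\min}/\rho)\,(n\rho^2)^{-2\lambda}.\tag{12}
$$

*Proof.* Let $\Phi(S)>0$ be the ground state in the $\sigma^z$ basis, and let $S^i$ denote $S$ with spin $i$ reversed. Choose $S$ to maximize $u=\Phi(S^i)/\Phi(S)$. Divide the eigenvalue equations at $S$ and $S^i$ by the respective amplitudes, and subtract. By maximality, the terms from flipping any $j\ne i$ contribute a nonnegative amount, so $h_i(u-1/u)\le4d$. Thus every single-flip amplitude ratio is at most $\rho$.

Let $\pi=\Phi^2$, and put $\mathcal D(F)=\sum_iE_\pi[F(S)-F(S^i)]^2$. The variational formula for the gap gives
$$
\Delta=\min_F\frac{\frac12\sum_{S,i}h_i\Phi(S)\Phi(S^i)[F(S)-F(S^i)]^2}{\operatorname{Var}_\pi F}\ge\frac{h_{\min}}{2\rho}\min_F\frac{\mathcal D(F)}{\operatorname{Var}_\pi F}.\tag{13}
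$$

Ref. [16] proves that, in a classical ferromagnet with arbitrary longitudinal fields, the change in $\langle S_j\rangle$ on switching a pinned spin $S_i$ from $-1$ to $+1$ is at most its zero-field value. The change is nonnegative by the FKG inequality. Apply this to the Trotter model, with some spins fixed at time zero. Under any such conditioning of $\pi$,
$$
0\le\operatorname{Cov}(S_i,S_j)/\operatorname{Var}S_i\le C_{ij}.
$$
The matrix in the middle is similar to the matrix of correlation coefficients, whose norm is therefore at most $\lambda$. It follows that
$$
\sum_i\operatorname{Cov}(F,S_i)^2/\operatorname{Var}S_i\le\lambda\operatorname{Var}F,
$$
where the sum runs over the spins that have not been fixed.

Now reveal the spins in uniformly random order. When $m$ spins remain, the last inequality says that revealing one more retains, on average, at least a fraction $1-\lambda/m$ of the conditional variance. Stop when $\min(n,\lfloor2\lambda\rfloor)$ spins remain. The fraction retained is at least
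$$
\prod_{2\lambda<m\le n}e^{-2\lambda/m}\ge n^{-2\lambda}.
$$
The conditional probabilities of the remaining configurations differ by factors of at most $\rho^{4\lambda}$. For the uniform measure one has $\operatorname{Var}F\le\frac14\mathcal D(F)$. Comparing with it and averaging gives
$$
\operatorname{Var}_\pi F\le\tfrac14n^{2\lambda}\rho^{4\lambda}\mathcal D(F).
$$
Substitution in Eq. (13) proves Eq. (12). ∎

*Proof of Theorem 2.* Write $n=|B_L|$.

(i) Testing $C$ on the constant vector gives $[\lambda_L]_{\rm av}\ge L^{d-\tilde\eta}$. Since $1\le\lambda_L\le n$, it exceeds half its mean with probability at least $1/2n$.

(ii) The probability that $h_{\min}<L^{-K-d-1}$ is $o(L^{-K})$. Equation (12) therefore gives $\lambda_L\ge\text{const}\cdot L^\psi/\ln L$ with probability at least $L^{-K}/2$.

(iii) We first compare gaps. For any function $F$ of the spins, $aM\pm F$ are increasing for large $a$, where $M=\sum_i\sigma_i^z$. The FKG inequality gives
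$$
\langle F(\tau);F\rangle\le a^2\langle M(\tau);M\rangle .
$$
The gap is thus the decay rate of $\langle M(\tau);M\rangle$, with or without pinning. By the Griffiths inequalities, the unpinned gap decreases with the region. The GHS inequality [18] says that nonnegative longitudinal fields reduce truncated pair correlations. Hence the gap $\Delta_L^+$ of the pinned system is at least $\Delta_L$.

The box $B_{L^4}$ contains at least $(L^3/2)^d$ disjoint translates of $B_L$, so
$$
\epsilon\le P_h(\Delta_L\ge L^{-4z})^{(L^3/2)^d}.
$$
Consequently $P_h(\Delta_L^+<L^{-4z})=O(L^{-3d})$.

Next we count the set $Z$ of sites $j\ne0$ with $m_j\ge1/\sqrt2$. Fix all variables except $u=h_j/h$. Since $m_j$ decreases with $u$, membership of $Z$ corresponds to $u$ lying below a threshold $u_*$, which is also its conditional probability. By Lemma 1, $um_j/\sqrt{1-m_j^2}$ is nonincreasing in $u$. Hence $m_j\le\min(1,u_*/u)$, and
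$$
\int_0^1m_j\,du\le1/n+u_*\ln n .
$$
Averaging and summing over $j$ gives $L^{d-x}\le2+[|Z|]_{\rm av}\ln n$. Because $|Z|\le n$, the event
$$
|Z|\ge L^{(d-x)/2},\qquad\Delta_L^+\ge L^{-4z}
$$
has probability at least $L^{-d}/2$ for large $L$. It is independent of $h_0$.

Finally, require $h_0\le L^{-4z-1}$, which costs another power of $L$ in probability. At $h_0=0$, the sector even under global spin reversal is unitarily equivalent to the pinned system. It has gap $\Delta_L^+$, and its ground state has $C_{0j}=m_j$. Restoring $h_0$ preserves this sector and changes that state by $O(h_0/\Delta_L^+)=O(1/L)$. Thus $C_{0j}\ge1/2$ on $Z$. Equation (3) gives $C_{ij}\ge1/4$ for $i,j\in Z$, and so $\lambda_L\ge L^{(d-x)/2}/4$ with polynomial probability. ∎

In summary, for box disorder any power-law growth of the critical cluster moment forces $z=\infty$ and $z'\to\infty$. In two dimensions the hypothesis follows from $\tilde\eta<2$, and also from $\psi>0$. The direct estimate $d_f\simeq1.02$ [4] satisfies it by a wide margin, although it is only marginal for the stronger condition $d_f>d/2$. Comparisons with such estimates assume, as usual, that the exponents do not depend on the boundary conditions. With no hypothesis on $d_f$, a finite $z$ cannot coexist with $x<d$. Fits with $z\simeq3$ and $x\simeq1$ therefore cannot describe the asymptotic behavior.

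We have not excluded a critical point with $d_f=0$, and we have not determined $\psi$. Renormalization studies of power-law interactions do find a finite $z$ together with logarithmic cluster moments [19]. This suggests that removing the hypothesis will require an argument that makes essential use of the short range of the couplings.
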